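\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\len}{\operatorname{length}}

\title[Asymptotic translation lengths and short loops]{A counting proof of the upper bound on asymptotic translation lengths in a fibered cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curve graph, asymptotic translation length, fibered cone, closed 1-form}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baik, Shin and Wu: in an $(r+1)$-dimensional rational slice of a proper subcone of a fibered cone, the monodromy with fiber $\Sigma$ has asymptotic translation length $O(1/|\chi(\Sigma)|^{1+1/r})$ on the curve graph. The proof starts from Thurston's description of fibered cones by closed 1-forms, and ends by counting the integer points of a cube. As an application of the method, we estimate how the constant depends on the slice.
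\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an orientable hyperbolic surface of finite type. Its \emph{curve graph} $\C(\Sigma)$ has one vertex for each isotopy class of essential simple closed curves, and an edge of length $1$ for each pair of classes with disjoint representatives. A homeomorphism $\psi$ of $\Sigma$ preserves the path metric $d_\C$, and its \emph{asymptotic translation length} is
$$ l_\psi=\liminf_{j\to\infty}\frac{d_\C(c,\psi^j(c))}{j}, $$
for any vertex $c$. By Masur--Minsky \cite{MM}, this number is positive exactly when the mapping class of $\psi$ is pseudo-Anosov.

A hyperbolic fibered 3-manifold $M$ with $b_1(M)\geq 2$ provides infinitely many such mapping classes, since every primitive integral class $\alpha$ in a fibered cone determines a fiber $\Sigma_\alpha$ and a pseudo-Anosov monodromy $\psi_\alpha$. Kin--Shin \cite{KS} found sequences of classes along which $l_{\psi_\alpha}$ has order $1/|\chi(\Sigma_\alpha)|^2$, the least order allowed by the lower bound of Gadre--Tsai \cite{GT}. Baik--Shin--Wu \cite{BSW} then obtained an upper bound on every \emph{proper subcone}, meaning a cone $P$ such that $\overline P\setminus\{0\}$ lies in the open fibered cone.

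In this paper, we give a simpler proof of their theorem. In the statement, the dimension of a cone is that of its linear span.

\begin{mainthm}[Baik--Shin--Wu]
Suppose that $P$ is a proper subcone of a fibered cone of a finite-volume hyperbolic 3-manifold $M$, and that $L\subset H^1(M;\R)$ is a rational subspace with $\dim(L\cap P)\leq r+1$, where $r\geq1$. Then there is a constant $C>0$ such that every primitive integral class $\alpha\in L\cap P$ satisfies
$$ l_{\psi_\alpha}\leq\frac{C}{|\chi(\Sigma_\alpha)|^{1+1/r}}. $$
\end{mainthm}

The proof in \cite{BSW} presents the fibers as quotients of one abelian cover. It uses train tracks and the Teichm\"uller polynomial \cite{McM} to control the iterated images of a fundamental domain. It then finds a region far from these images by estimating the covolume of the lattice $\alpha^\perp$, with separate arguments according to whether this lattice degenerates. Baik--Kim--Wu \cite{BKW} extended the theorem to sphere complexes. They also follow a fundamental domain in an abelian cover, and they identify the resulting cone by means of Fried's theory of cross sections \cite{Fried}.

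Our proof uses none of these tools, and it treats closed and cusped manifolds together. Write $n=|\chi(\Sigma_\alpha)|$. We show that \emph{every integer $k>1/l_{\psi_\alpha}$ is the value of $\alpha$ on a loop in $M$ of length $O(1+k/n)$}. On the other hand, $\alpha$ takes only $O(\rho^{r+1})$ values on the loops of length at most $\rho$, for $\rho\geq1$. Comparing the two statements gives the theorem.

Some of the ideas have appeared before. As in \cite{KS, BSW}, the bound comes from a high power of $\psi_\alpha$ that moves some curve a bounded distance. The closest precedent for the counting is the work of Strenner \cite{Strenner} on arc complexes for fully-punctured fibered faces. Using veering triangulations, he describes the powers for which two arcs intersect as the values of $\alpha$ on a set of homology classes, and obtains precise asymptotics by studying the largest omitted value. Proposition \ref{prop:loops} below is an elementary, one-sided substitute for that description.

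We remark that $C$ depends on the cone $L\cap P$. It is written $C(P)$ in \cite{BSW}, where $L$ has been fixed beforehand, but it cannot be independent of $L$. Indeed, every integral class lies in a rational plane, so independence would give the exponent $2$ on all of $P$. This is ruled out by the examples of Baik--Kin--Shin--Wu \cite{BKSW}, which lie in a proper subcone and have exponent exactly $3/2$. Corollary \ref{cor:uniform} bounds the dependence on $L$ explicitly.

\subsection*{Outline}
Section 2 recalls Thurston's theorem and gives a disjointness criterion. In Section 3 we realize each monodromy as the time-one map of a slow flow, and in Section 4 we use this flow to produce short loops. Section 5 proves the theorem by counting them. Section 6, which is not needed for the theorem, concerns the dependence on $L$.

\medskip
\section{Background and conventions}

All manifolds are orientable. We truncate the cusps of $M$, so that $M$ and its fibers are compact and punctures become boundary circles. A simple closed curve in the interior of a surface is \emph{essential} if it does not cut off a disk or an annulus. For the one-holed torus and the four-holed sphere, $\C(\Sigma)$ is the Farey graph, as usual, so that $l_\psi$ is always finite. We fix a Riemannian metric on $M$, and use it to measure paths, vectors and 1-forms.

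A 1-form on $M$ is \emph{nonsingular} if it vanishes nowhere and its restriction to $\partial M$ vanishes nowhere. The only result on 3-manifolds that we need is the one that defines fibered cones.

\begin{thm}[{Thurston \cite[Theorems 1--5]{Thurston}}]\label{thm:thurston}
There is a norm $\|\cdot\|$ on $H^1(M;\R)$, with polyhedral unit ball, that has the following properties.
\begin{enumerate}
\item The classes represented by nonsingular closed 1-forms make up the open cones over certain top-dimensional faces of the unit ball. These are the \emph{fibered cones}.
\item A primitive integral class $\alpha$ in a fibered cone is induced by a fibration $M\to\R/\Z$, unique up to isotopy. Its fiber $\Sigma_\alpha$ is connected, and $\|\alpha\|=-\chi(\Sigma_\alpha)$.
\end{enumerate}
\end{thm}

The next lemma is a variant of \cite[Lemma 2.1]{KS}. It frees us from having to keep curves simple.

\begin{lem}\label{lem:disjoint}
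Let $\psi$ be a homeomorphism of a compact connected surface $\Sigma$. Let $Y$ be the union of the images of two loops in the interior of $\Sigma$ that have a common base point and do not commute in $\pi_1(\Sigma)$. If $Y\cap\psi^k(Y)=\emptyset$ for some $k\geq1$, then $l_\psi\leq 1/k$.
\end{lem}

\begin{proof}
Thicken $Y$ slightly to a compact connected subsurface $N$ of the interior of $\Sigma$ that is still disjoint from $\psi^k(N)$. Take a path from $N$ to $\psi^k(N)$, and let $c$ be the component of $\partial N$ through which it leaves $N$ for the last time. If $c$ separates $\Sigma$, then $N$ and $\psi^k(N)$ lie on opposite sides, so both sides have nonabelian fundamental group. Hence $c$ is essential, whether or not it separates. Since $c$ and $\psi^k(c)$ are disjoint, the triangle inequality gives $d_\C(c,\psi^{jk}(c))\leq j$ for all $j\geq1$.
\end{proof}

\medskip
\section{Description of the monodromies by flows}

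From now on, $P$ is a fixed proper subcone of a fibered cone. The following lemma rests on the familiar fact that a small perturbation of a nonsingular form is nonsingular, as in \cite{Tischler}.

\begin{lem}\label{lem:flow}
There is a constant $B>0$ such that, for each nonzero $\alpha\in P$, there are a closed 1-form $\omega$ representing $\alpha$ and a smooth vector field $X$ on $M$, tangent to $\partial M$, with
$$ \omega(X)=1,\qquad |\omega|\leq B\|\alpha\|,\qquad |X|\leq B/\|\alpha\| $$
at every point of $M$.
\end{lem}

\begin{proof}
By scaling, it suffices to treat the classes of norm $1$ in $\overline P$. They form a compact subset of the fibered cone, so it suffices to find a constant that works near any one of them, say $\alpha_0$.

Represent $\alpha_0$ by a nonsingular closed form $\omega_0$. There is a vector field $X_0$ tangent to $\partial M$ with $\omega_0(X_0)=1$, because such fields exist locally and can be patched by a partition of unity. Let $\eta_1,\dots,\eta_b$ be closed forms representing a basis of $H^1(M;\R)$. For $(s_1,\dots,s_b)$ in a small ball about $0$, the form $\omega=\omega_0+\sum s_i\eta_i$ satisfies $\omega(X_0)\geq1/2$. These forms represent all classes near $\alpha_0$, and both $\omega$ and $X=X_0/\omega(X_0)$ are uniformly bounded.
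\end{proof}

Suppose that $\alpha\in P$ is primitive and integral. Take $\omega$ and $X$ as in the lemma, and let $\phi_t$ be the flow of $X$. Integrating $\omega$ gives a fibration $\pi\colon M\to\R/\Z$ that induces $\alpha$ and satisfies $\pi(\phi_t(x))=\pi(x)+t$. We may therefore take
$$ \Sigma_\alpha=\pi^{-1}(0),\qquad \psi_\alpha=\phi_1|_{\Sigma_\alpha}. $$
The infinite cyclic cover associated with $\alpha$ is then
$$ \Phi\colon\Sigma_\alpha\times\R\to M,\qquad \Phi(x,t)=\phi_t(x), $$
and $\Phi^*\omega=dt$.

\medskip
\section{The relationship between translation length and short loops}

We write $\alpha(\sigma)$ for the value of a class $\alpha$ on an oriented loop $\sigma$.

\begin{prop}\label{prop:loops}
There is a constant $A>0$, depending only on $M$ and $P$, with the following property. For every primitive integral $\alpha\in P$ and every integer $k>1/l_{\psi_\alpha}$, there is a piecewise smooth loop $\sigma_k$ in $M$ with
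$$ \alpha(\sigma_k)=k\qquad\text{and}\qquad \len(\sigma_k)\leq A\left(1+\frac{k}{\|\alpha\|}\right). $$
\end{prop}

\begin{proof}
The group $\pi_1(M)$ contains the fundamental group of a fiber, and hence a free group of rank two. So its commutator subgroup contains two elements that do not commute. Represent them by a piecewise smooth map $g$ from a wedge $R$ of two circles to the interior of $M$, and let $D$ be the total length of the two loops. These choices do not depend on $\alpha$.

Given $\alpha$, put $n=\|\alpha\|$ and use the notation of Section 3. Since $\alpha$ vanishes on commutators, $g$ lifts through $\Phi$ to a map $(y,h)\colon R\to\Sigma_\alpha\times\R$. That is,
$$ g(p)=\phi_{h(p)}(y(p))\qquad\text{for all }p\in R. $$
The two loops given by $y$ lie in the interior of $\Sigma_\alpha$. They do not commute in $\pi_1(\Sigma_\alpha)=\pi_1(\Sigma_\alpha\times\R)$, because their images in $\pi_1(M)$ do not. As $l_{\psi_\alpha}>1/k$, Lemma \ref{lem:disjoint} provides points $p,q\in R$ with $y(q)=\psi_\alpha^k(y(p))$. Hence
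$$ g(q)=\phi_{h(q)+k}(y(p))=\phi_T(g(p)),\qquad\text{where } T=k+h(q)-h(p). $$

Let $\delta$ be the image under $g$ of an embedded arc in $R$ from $q$ to $p$ (a constant path if $p=q$). It has length at most $D$, and $\int_\delta\omega=h(p)-h(q)$ because $\Phi^*\omega=dt$. In particular $|T|\leq k+BnD$.

Define $\sigma_k$ by following the flow from $g(p)$ for time $T$, backwards if $T<0$, and returning along $\delta$. Then
$$ \alpha(\sigma_k)=T+h(p)-h(q)=k $$
and
$$ \len(\sigma_k)\leq \frac{B}{n}\,|T|+D\leq \frac{Bk}{n}+B^2D+D. $$
We can thus take $A=B+B^2D+D$.
\end{proof}

\medskip
\section{The upper bound in the fibered cone}

\begin{thm}[Baik--Shin--Wu]\label{thm:main}
Suppose that $P$ is a proper subcone of a fibered cone of a finite-volume hyperbolic 3-manifold $M$, and that $L\subset H^1(M;\R)$ is a rational subspace with $\dim(L\cap P)\leq r+1$, where $r\geq1$. Then there is a constant $C>0$ such that every primitive integral class $\alpha\in L\cap P$ satisfies
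$$ l_{\psi_\alpha}\leq\frac{C}{|\chi(\Sigma_\alpha)|^{1+1/r}}. $$
\end{thm}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be a maximal linearly independent set of integral classes in $L\cap P$, so that $d\leq r+1$. To a loop $\sigma$ in $M$ we assign the vector
$$ v(\sigma)=(\xi_1(\sigma),\dots,\xi_d(\sigma))\in\Z^d. $$
Representing the $\xi_i$ by closed forms, we get a constant $E$ such that $|\xi_i(\sigma)|\leq E\len(\sigma)$ for all $i$ and $\sigma$. Put $G=6AE+1$.

Let $\alpha\in L\cap P$ be primitive and integral, and set
$$ n=\|\alpha\|=|\chi(\Sigma_\alpha)|,\qquad m=\max\{n,\lfloor 1/l_{\psi_\alpha}\rfloor\}. $$
Proposition \ref{prop:loops} gives $m$ loops $\sigma_{m+1},\dots,\sigma_{2m}$, each of length at most $3Am/n$, on which $\alpha$ takes distinct values. Since $\alpha$ is a linear combination of the $\xi_i$, the vectors $v(\sigma_k)$ are distinct as well. They are integer points of a cube of side $6AEm/n$, and therefore
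\begin{equation}\label{eq:count}
m\leq\left(\frac{6AEm}{n}+1\right)^{d}\leq\left(\frac{Gm}{n}\right)^{r+1}.
\end{equation}
Suppose that $n>G^{r+1}$. Then \eqref{eq:count} excludes $m=n$, so $m=\lfloor1/l_{\psi_\alpha}\rfloor$. Solving \eqref{eq:count} for $m$, we obtain
$$ l_{\psi_\alpha}\leq\frac1m\leq\left(\frac Gn\right)^{1+1/r}. $$
Only finitely many integral classes have $\|\alpha\|\leq G^{r+1}$, and we enlarge the constant to cover them.
\end{proof}

\medskip
\section{An application}

The subspace $L$ entered the proof only in the last count, so we can let it vary. Fix a basis of $H^1(M;\Z)$. This basis and its dual identify $H^1(M;\R)$ and $H_1(M;\R)$ with Euclidean space $\R^b$, and the pairing between them with the dot product. For a rational subspace $L$, let $V(L)$ be the covolume of the lattice $L\cap\Z^b$ in $L$.

\begin{cor}\label{cor:uniform}
There is a constant $C$, depending only on $M$, $P$ and the basis, such that
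$$ l_{\psi_\alpha}\leq\frac{C\,V(L)^{1/r}}{|\chi(\Sigma_\alpha)|^{1+1/r}} $$
for every rational subspace $L$ of dimension $r+1\geq2$ and every primitive integral $\alpha\in L\cap P$.
\end{cor}

\begin{proof}
Write $V=V(L)$, and let $\Lambda$ be the orthogonal projection of $\Z^b$ to $L$. Since $L\cap\Z^b$ is a direct summand of $\Z^b$, its dual lattice is $\Lambda$, which therefore has covolume $1/V$. Every point of $L$ is within $\sqrt b$ of $\Z^b$, and hence of $\Lambda$. Adding up the volumes of Voronoi cells, we see that $\Lambda$ has at most $V(2\rho+2\sqrt b)^{r+1}$ points of Euclidean norm at most $\rho$.

Now repeat the proof of Theorem \ref{thm:main}, taking $v(\sigma)\in\Lambda$ to be the projection of the homology class of $\sigma$. This vector determines $\alpha(\sigma)$, and its Euclidean norm is at most $E\len(\sigma)$ with $E$ independent of $L$. In place of \eqref{eq:count} we get $m\leq V(Gm/n)^{r+1}$, where $G=6AE+2\sqrt b$.

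If $n>VG^{r+1}$, we conclude as before that $l_{\psi_\alpha}\leq G^2V^{1/r}n^{-1-1/r}$. Otherwise $1\leq G^2(V/n)^{1/r}$. Theorem \ref{thm:main}, applied to the whole of $H^1(M;\R)$, gives $l_{\psi_\alpha}\leq C_0/n$ with $C_0$ independent of $L$. So in this case $l_{\psi_\alpha}\leq C_0G^2V^{1/r}n^{-1-1/r}$.
\end{proof}

\end{document}
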